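\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\BH}{\mathbb{B}(\mathcal{H})}
\newcommand{\KH}{\mathbb{K}(\mathcal{H})}
\newcommand{\QH}{\mathcal{Q}(\mathcal{H})}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The Kadison--Kastler problem modulo the compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two von Neumann algebras with sufficiently close images in the Calkin algebra are conjugate, modulo the compact operators, by a unitary close to the identity. The tolerance is independent of the algebras and of the Hilbert space. We also obtain a quantitative form of the Johnson--Parrott--Popa theorem: the image of every von Neumann algebra is hyperreflexive in the Calkin algebra, with a universal constant. Both results are reduced to their recently established operator norm counterparts by showing that an essential norm estimate on a von Neumann algebra becomes an operator norm estimate on all of its small corners.
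\end{abstract}

\section{Introduction}

Kadison and Kastler \cite{Kad72} compared two operator algebras on a Hilbert space $\Hs$ by the Hausdorff distance between their unit balls, and asked whether nearby algebras must be spatially isomorphic. In its strong form the question asks for an implementing unitary close to the identity. For injective von Neumann algebras a positive answer came from the work of Christensen \cite{Chris77}, Johnson \cite{Johns77}, and Raeburn and Taylor \cite{RT77}, and Christensen went on to prove a one-sided version \cite{Chris80}. The first non-injective examples were found by Cameron et al.\ \cite{CCSSWW14}. For $C^*$-algebras the strong form is false, as Johnson showed using representations of $C[0,1]\otimes\mathbb K$ \cite{Johns82}.

Two recent preprints of OpenAI complete the picture for von Neumann algebras. The strong Kadison--Kastler conjecture is proved in \cite{OAIKK}, and the solution of the similarity problem in \cite{OAISim} shows that all von Neumann algebras are hyperreflexive with a common constant. The one-sided problem has a negative answer in general \cite{OAINear}.

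Here we ask what remains of this theory when operators are known only up to compact perturbation. The exact questions are classical. Johnson and Parrott \cite{JP72}, and Popa \cite{Popa87} in the remaining type $\mathrm{II}_1$ case, proved that an operator which commutes with a von Neumann algebra $M$ modulo the compact operators lies in $M'+\KH$. Plastiras \cite{Pla77} classified the $C^*$-algebras $M+\KH$ for block diagonal $M$. For norm separable subalgebras of the Calkin algebra one has Voiculescu's double commutant theorem \cite{Voi76} and Arveson's distance formula \cite{Arv77}, but the image of a von Neumann algebra is rarely separable. To our knowledge the approximate questions for von Neumann algebras have not been answered before.

Our main result (Theorem \ref{main}) is that if the images of von Neumann algebras $M$ and $N$ in the Calkin algebra are sufficiently close, then $u(M+\KH)u^*=N+\KH$ for a unitary $u\approx 1$. In particular, the strong Kadison--Kastler conjecture holds within the class of $C^*$-algebras of the form $M+\KH$. When $M$ and $N$ have no minimal projections it follows that they are themselves spatially isomorphic (Corollary \ref{diffuse}). We also bound the distance from an operator to $M'+\KH$ by the essential norms of its commutators with $M$ (Theorem \ref{distance}), and prove a one-sided perturbation theorem when either algebra is injective (Theorem \ref{onesided}). All constants are universal and no separability is assumed.

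Applying \cite{OAIKK} in a representation of the Calkin algebra only conjugates the weak closures of the two images, and does so by a unitary which need not belong to the Calkin algebra. Indeed, infinite ampliations of Johnson's examples are close subalgebras of the Calkin algebra which are not conjugate by any unitary near $1$. The difficulty in working on $\Hs$ instead is that the compact error depends on the element being approximated, with no uniformity over the unit ball. We deal with this in Lemma \ref{local}. Baire's theorem makes the error constant on a weakly open part of the unit ball, and a symmetrisation then cancels it on every sufficiently small corner. Since a von Neumann algebra can be rebuilt from finitely many small corners and a finite dimensional subalgebra, it remains to handle that subalgebra with estimates independent of its dimension.

Lemma \ref{local} is a quantitative relative of the automatic continuity of compact valued derivations used in \cite{JP72,Popa87}. Category arguments play a similar role in the study of uniform Roe algebras \cite{BF21,BBFVW24}. From \cite{OAISim} and \cite{OAIKK} we use only the statements recorded as Theorems \ref{normdist} and \ref{normKK}; Theorem \ref{onesided} for injective $M$ needs neither.

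Section 2 contains the passage to small corners and the distance estimate for essential commutants. In Section 3 we reduce the perturbation problem to corners and deduce the one-sided and two-sided theorems.

\section{Small Corners and the Essential Commutant}

Throughout, $\Hs$ is an arbitrary complex Hilbert space and von Neumann algebras on $\Hs$ contain its identity. Write $\pi:\BH\to\QH=\BH/\KH$ for the quotient map and $\|T\|_\ess=\|\pi(T)\|$ for the essential norm. If $\Hs$ is finite dimensional then $\QH=0$, and statements about it are trivially true. For a projection $e$ we identify $\mathcal Q(e\Hs)$ with $\pi(e)\QH\pi(e)$. The closed unit ball of $A$ is denoted by $A_1$.

We first recall the operator norm distance estimate. It is universal hyperreflexivity, applied to the commutant.

\begin{thm}[\cite{OAISim}]\label{normdist}
There is an absolute constant $\kappa$ such that for every von Neumann algebra $M\subseteq\BH$ and every $T\in\BH$,
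\begin{equation}
\dist(T,M')\leq\kappa\sup_{x\in M_1}\|Tx-xT\|.
\end{equation}
\end{thm}

We keep this meaning of $\kappa$. The aim of this section is the corresponding estimate in the Calkin algebra.

\begin{thm}\label{distance}
For every von Neumann algebra $M\subseteq\BH$ and every $T\in\BH$,
\begin{equation}\label{essdist}
\dist(\pi(T),\pi(M'))\leq(\kappa+1)\sup_{x\in M_1}\|Tx-xT\|_\ess .
\end{equation}
\end{thm}

The following lemma is stated so as to cover both commutators and near inclusions.

\begin{lem}\label{local}
Let $M\subseteq\BH$ be a von Neumann algebra and let $L(x)=\sum_{i=1}^m a_ixb_i$ for some $a_i,b_i\in\BH$. Let $\mathcal C\subseteq\BH$ be convex and compact in the weak operator topology, with $\mathcal C=-\mathcal C$. Suppose that $\gamma>0$ and that for each $x\in M_1$ there is $y\in\mathcal C$ with
\begin{equation}\label{localhyp}
\|L(x)-y\|_\ess<\gamma .
\end{equation}
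Then there is a normal positive functional $\varphi$ on $M$ with the following property: whenever $e\in M$ is a projection with $\varphi(e)\leq1$ and $z\in(eMe)_1$, there is $y\in\mathcal C$ with
\begin{equation}
\|L(z)-y\|\leq\gamma .
\end{equation}
\end{lem}

\begin{proof}
Suppose that no such $\varphi$ exists. We construct finite rank projections $0=P_1\leq P_2\leq\cdots$, projections $e_n\in M$ and elements $z_n\in(e_nMe_n)_1$. Given $P_n$, apply the supposition to the functional $x\mapsto n\Tr(P_nx)$. This gives $e_n$ and $z_n$ such that
\begin{equation}\label{smallproj}
\|e_nP_n\|^2\leq\Tr(P_ne_n)\leq 1/n
\end{equation}
and $\|L(z_n)-y\|>\gamma$ for every $y\in\mathcal C$. As $P$ runs over the finite rank projections, the sets
\[
\{y\in\mathcal C:\|P(L(z_n)-y)P\|\leq\gamma\}
\]
are compact, directed downwards, and have empty intersection. So one of them is empty. Choose a finite rank projection $P_{n+1}$ dominating the corresponding $P$, whose range contains $P_n\Hs$, $b_iP_n\Hs$ and $a_i^*P_n\Hs$ for all $i$.

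Let $Q=\sup_nP_n$. Then $Q\Hs$ is separable and
\begin{equation}\label{far}
\|Q(L(z_n)-y)Q\|>\gamma,\qquad y\in\mathcal C,\ n\in\mathbb N .
\end{equation}
By \eqref{smallproj}, $e_n\xi\to0$ for each $\xi\in Q\Hs$. The space $Q\Hs$ is invariant under all $b_i$ and $a_i^*$, so
\begin{equation}\label{compress}
QL(x)Q=QL(QxQ)Q,\qquad x\in\BH .
\end{equation}

Give $X=QM_1Q$ the weak operator topology, in which it is compact. For $k$ in a fixed countable dense subset of $Q\KH Q$, put
\begin{equation}
S_k=\{w\in X:\|Q(L(w)-y)Q-k\|\leq\gamma\text{ for some }y\in\mathcal C\}.
\end{equation}
Each $S_k$ is closed, being the projection onto $X$ of a closed subset of the compact space $X\times\mathcal C$. By \eqref{localhyp} and \eqref{compress} these sets cover $X$. Baire's theorem provides $k$ and $x\in M_1$ such that $QxQ$ is an interior point of $S_k$ in $X$.

The elements
\begin{equation}
x_n^\pm=(1-e_n)x(1-e_n)\pm z_n
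\end{equation}
belong to $M_1$, and $Qx_n^\pm Q\to QxQ$ weakly because $e_n\to0$ pointwise on $Q\Hs$. For large $n$ both $Qx_n^+Q$ and $Qx_n^-Q$ therefore lie in $S_k$, so there are $y^\pm\in\mathcal C$ with
\[
\|Q(L(x_n^\pm)-y^\pm)Q-k\|\leq\gamma .
\]
Taking half the difference cancels $k$ and gives $\|Q(L(z_n)-y)Q\|\leq\gamma$ for $y=(y^+-y^-)/2\in\mathcal C$. This contradicts \eqref{far}.
\end{proof}

Next we check that finitely many small corners, together with matrix units, account for the whole algebra.

\begin{lem}\label{units}
Let $\varphi$ be a normal positive functional on a von Neumann algebra $M$. There are finitely many systems of matrix units $(e^{(r)}_{ij})_{i,j=1}^{n_r}$ in $M$ such that the projections $p_r=\sum_ie^{(r)}_{ii}$ are central with sum $1$, and for each $r$ at least one of the following holds:
\begin{enumerate}
\item[(a)] $\varphi(e^{(r)}_{ii})\leq1$ for all $i$;
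\item[(b)] $e^{(r)}_{11}Me^{(r)}_{11}=\mathbb Ce^{(r)}_{11}$.
\end{enumerate}
\end{lem}

\begin{proof}
Only finitely many minimal central projections $p$ satisfy $\varphi(p)>1$. Let $q$ be the complement of their sum. Every non-zero central projection below $q$ dominates a non-zero central projection on which $\varphi$ is at most $1$: either it dominates a minimal one, or it can be divided into arbitrarily many non-zero central pieces. Hence $q$ is the sum of an orthogonal family of such projections. By normality, finitely many of them leave a remainder on which $\varphi$ is at most $1$. These projections and the remainder give systems of size one satisfying (a).

Now let $p$ be a minimal central projection with $\varphi(p)>1$, so that $Mp$ is a factor. If it is finite dimensional, a full system of matrix units satisfies (b). Otherwise it contains a unital copy of $M_n(\mathbb C)$ for every $n$; take $n\geq\varphi(p)$. The density matrix of $\varphi$ on this copy has constant diagonal in the Fourier transform of an orthonormal eigenbasis. The matrix units for that basis satisfy $\varphi(e_{ii})=\varphi(p)/n\leq1$.
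\end{proof}

When using Lemma \ref{units} we write $e_r=e_{11}^{(r)}$, and let $D$ be the finite dimensional unital $C^*$-algebra spanned by all the matrix units. As the $p_r$ are central,
\begin{equation}\label{generate}
M=\sum_r\sum_{i,j=1}^{n_r}e^{(r)}_{i1}(e_rMe_r)e^{(r)}_{1j}.
\end{equation}
Given operators $R_r\in\mathbb B(e_r\Hs)$, the operator
\begin{equation}\label{amplify}
R=\sum_r\sum_{i=1}^{n_r}e^{(r)}_{i1}R_re^{(r)}_{1i}
\end{equation}
commutes with $D$, and $(R_r)_r\mapsto R$ is a unital $*$-isomorphism of $\bigoplus_r\mathbb B(e_r\Hs)$ onto $D'$. The same formula applies in the Calkin algebra.

\begin{proof}[Proof of Theorem \ref{distance}]
Let $\gamma>\sup_{x\in M_1}\|[T,x]\|_\ess$. Take $\varphi$ from Lemma \ref{local} with $L(x)=[T,x]$ and $\mathcal C=\{0\}$, and take matrix units from Lemma \ref{units}. Averaging over the unitary group of $D$ gives
\begin{equation}
S=\int uTu^*\,du=\sum_r\frac1{n_r}\sum_{i,j=1}^{n_r}e^{(r)}_{ji}Te^{(r)}_{ij}\in D',
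\qquad \|S-T\|_\ess\leq\gamma .
\end{equation}
Set $S_r=e_rSe_r$. For $x\in(e_rMe_r)_1$ we have
\begin{equation}
[S_r,x]=\frac1{n_r}\sum_{i=1}^{n_r}e^{(r)}_{1i}\,\big[T,\,e^{(r)}_{i1}xe^{(r)}_{1i}\big]\,e^{(r)}_{i1}.
\end{equation}
In case (a) each commutator on the right has operator norm at most $\gamma$, by the choice of $\varphi$. In case (b) the left side is zero. By Theorem \ref{normdist} and weak compactness there is $R_r\in\mathbb B(e_r\Hs)$, commuting with $e_rMe_r$, such that $\|S_r-R_r\|\leq\kappa\gamma$.

Define $R$ by \eqref{amplify}. Then $R\in M'$ by \eqref{generate}, and $\|S-R\|=\max_r\|S_r-R_r\|\leq\kappa\gamma$. Thus $\|T-R\|_\ess\leq(\kappa+1)\gamma$, and letting $\gamma$ decrease proves \eqref{essdist}.
\end{proof}

Since $\pi(M')$ is closed, the case in which the right side of \eqref{essdist} vanishes is the Johnson--Parrott--Popa theorem
\begin{equation}\label{JPP}
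\pi(M)'\cap\QH=\pi(M').
\end{equation}
The estimate can also be expressed through invariant projections.

\begin{cor}\label{hyper}
For every von Neumann algebra $M\subseteq\BH$ and every $T\in\BH$,
\begin{equation}
\dist(T,M+\KH)\leq4(\kappa+1)\sup\{\|(1-p)Tp\|_\ess:p\in M'\text{ a projection}\}.
\end{equation}
\end{cor}

\begin{proof}
Call the supremum $\alpha$. For a projection $p\in M'$ the commutator $[T,p]=(1-p)Tp-pT(1-p)$ is off-diagonal, so its essential norm is at most $\alpha$. Self-adjoint contractions in $M'$ lie in the norm closed convex hull of the symmetries $2p-1$. Taking real and imaginary parts gives $\|[T,x]\|_\ess\leq4\alpha$ for $x\in(M')_1$. Now apply Theorem \ref{distance} to $M'$.
\end{proof}

\begin{rem}
Up to the value of the constant, Theorem \ref{distance} contains Theorem \ref{normdist}, so the use of the latter cannot be avoided. Indeed, on $\Hs\otimes\ell^2$ we have $\|[T\otimes1,x\otimes1]\|_\ess=\|[T,x]\|$. If $\|T\otimes1-R-k\|\leq c$ with $R\in(M\otimes1)'$ and $k$ compact, then the diagonal entries of $R$ lie in $M'$ and those of $k$ tend to zero in norm, whence $\dist(T,M')\leq c$.
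\end{rem}

\section{Universal Constants for Perturbations in the Calkin Algebra}

It is convenient to separate the two halves of the Kadison--Kastler metric.

\begin{defn}
For $C^*$-subalgebras $A$ and $B$ of a $C^*$-algebra, put
\begin{equation}
g(A,B)=\sup_{x\in A_1}\inf_{y\in B_1}\|x-y\|,\qquad d(A,B)=\max\{g(A,B),g(B,A)\}.
\end{equation}
For von Neumann algebras $M,N\subseteq\BH$, write $g_\ess(M,N)=g(\pi(M),\pi(N))$ and $d_\ess(M,N)=d(\pi(M),\pi(N))$, and let
\begin{equation}
c(M,N)=\inf\{\|w-1\|:w\in\QH\text{ is unitary and }w\pi(M)w^*\subseteq\pi(N)\},
\end{equation}
where the infimum of the empty set is $\infty$.
\end{defn}

Contractions lift through quotient maps of $C^*$-algebras, so
\[
g_\ess(M,N)=\sup_{x\in M_1}\inf_{y\in N_1}\|x-y\|_\ess\leq g(M,N),
\]
and likewise $d_\ess(M,N)\leq d(M+\KH,N+\KH)$. We will use four standard facts.
\begin{enumerate}
\item[(F1)] If a projection $e$ is within $\gamma<1/2$ of an element $y$ of a $C^*$-subalgebra $B$, then it is within $2\gamma$ of a projection in $B$, namely a spectral projection of the real part of $y$.
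\item[(F2)] If $e$ and $f$ are projections in a unital $C^*$-algebra with $\|e-f\|<1$, then that algebra contains a unitary $s$ with $ses^*=f$ and $\|s-1\|\leq\sqrt2\|e-f\|$.
\item[(F3)] If $A\subseteq B$ and $g(B,A)<1$, then $A=B$, by Riesz's lemma.
\item[(F4)] A unitary $w\in\QH$ with $\|w-1\|<2$ lifts to a unitary $u\in\BH$ with $\|u-1\|=\|w-1\|$: write $w=e^{ih}$ using the principal logarithm, and take a self-adjoint lift of $h$ with the same norm.
\end{enumerate}

The two operator norm perturbation theorems that we need are as follows.

\begin{thm}[Christensen, Theorem 4.3 of \cite{Chris80}]\label{normnear}
Let $M,N\subseteq\BH$ be von Neumann algebras with $M$ injective. If $g(M,N)<\gamma<1/100$, then there is a unitary $u$ with $uMu^*\subseteq N$ and $\|u-1\|\leq150\gamma$.
\end{thm}

\begin{thm}[\cite{OAIKK}]\label{normKK}
For each $\epsilon>0$ there is $\delta_0(\epsilon)>0$ with the following property. If $M$ and $N$ are von Neumann algebras on any Hilbert space and $d(M,N)<\delta_0(\epsilon)$, then $uMu^*=N$ for a unitary $u$ with $\|u-1\|<\epsilon$.
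\end{thm}

We have no control over the dimension of the algebra $D$ produced by Lemma \ref{units}, and we must move it into $\pi(N)$, which need not be a von Neumann algebra. Dimension-free results of this kind go back to \cite[Section 5]{Chris80}. To obtain an explicit linear bound we include a proof by Kazhdan's averaging method \cite{Kaz82}; see also \cite{BOT13}.

\begin{lem}\label{findim}
Let $D$ and $B$ be $C^*$-subalgebras of a unital $C^*$-algebra $C$, both containing its unit, with $D$ finite dimensional. If $g(D,B)<\gamma\leq1/200$, then there is a unitary $v\in C$ with $vDv^*\subseteq B$ and $\|v-1\|\leq32\gamma$.
\end{lem}

\begin{proof}
Let $G$ be a finite group of unitaries spanning $D$, for instance the product of the groups of signed permutation matrices in its simple summands. Write $\mathbb E_h$ for the average over $h\in G$. The \emph{defect} of a map $\beta$ from $G$ to the unitary group of $B$ is $\max_{s,t}\|\beta(st)-\beta(s)\beta(t)\|$.

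Suppose that $\beta$ has defect at most $\eta\leq1/32$, and put $a(s)=\mathbb E_h\,\beta(sh)\beta(h)^*$. Then $a(s)$ is a contraction in $B$, $a(1)=1$ and $a(s^{-1})=a(s)^*$. Each term in the average is within $\eta$ of $\beta(s)$, and hence so is $a(s)$. The identity
\begin{equation}
a(st)-a(s)a(t)=\mathbb E_h\big(\beta(sth)\beta(th)^*-a(s)\big)\big(\beta(th)\beta(h)^*-a(t)\big)
\end{equation}
shows that $\|a(st)-a(s)a(t)\|\leq4\eta^2$. In particular $\|1-a(s)^*a(s)\|\leq4\eta^2$. The element $a(s)$ is invertible, so the unitary $\beta'(s)$ in its polar decomposition lies in $B$, and $\|\beta'(s)-a(s)\|\leq4\eta^2$. Consequently $\beta'$ has defect at most $16\eta^2\leq\eta/2$, and $\|\beta'(s)-\beta(s)\|\leq\eta+4\eta^2\leq9\eta/8$. Iterating, we obtain in the limit a homomorphism $\rho$ from $G$ to the unitary group of $B$ with $\|\rho(s)-\beta(s)\|\leq9\eta/4$.

To start the iteration, choose for each $s\in G$ an element of $B_1$ within $\gamma$ of $s$, and let $\beta(s)$ be the unitary in its polar decomposition. Then $\|\beta(s)-s\|\leq2\gamma$, so $\beta$ has defect at most $6\gamma\leq1/32$. The resulting homomorphism satisfies $\|\rho(s)-s\|\leq16\gamma$.

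The element $b=\mathbb E_h\,\rho(h)h^*$ satisfies $\|b-1\|\leq16\gamma<1$ and $bs=\rho(s)b$ for $s\in G$. Thus $b^*b$ commutes with $G$, and the unitary $v=b|b|^{-1}$ satisfies $vsv^*=\rho(s)\in B$ for $s\in G$. Finally $\|v-1\|\leq\|1-|b|\|+\|b-1\|\leq32\gamma$.
\end{proof}

We can now replace an essential near inclusion by an operator norm near inclusion of corners. It will be important that this procedure nearly preserves any estimate already available in the opposite direction.

\begin{lem}\label{reduce}
Let $M,N\subseteq\BH$ be von Neumann algebras with $g_\ess(M,N)<\gamma\leq1/200$. Then there is a projection $e\in M$, possibly zero, and a von Neumann algebra $\widetilde N$ on $e\Hs$ such that, with $\widetilde M=eMe$:
\begin{enumerate}
\item $g(\widetilde M,\widetilde N)\leq7\gamma$;
\item $g(\widetilde N,\widetilde M)\leq g(N,M)+6\gamma$ and $g_\ess(\widetilde N,\widetilde M)\leq g_\ess(N,M)+6\gamma$;
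\item $c(M,N)\leq c(\widetilde M,\widetilde N)+166\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\varphi$ from Lemma \ref{local} with $L(x)=x$ and $\mathcal C=N_1$, and take matrix units from Lemma \ref{units}. Let $I$ be the set of indices $r$ for which (a) holds.

Fix $r\in I$. Every contraction in $e_rMe_r$ is within $\gamma$ of an element of $N_1$ in operator norm. Applying this to $e_r$, and using (F1) and (F2), we find a unitary $s_r\in\BH$ with $s_re_rs_r^*\in N$ and $\|s_r-1\|\leq3\gamma$. Thus $e_r\in s_r^*Ns_r$, and
\begin{equation}
M^{(r)}=e_rMe_r,\qquad N^{(r)}=e_rs_r^*Ns_re_r
\end{equation}
are von Neumann algebras on $e_r\Hs$. Conjugation by $s_r$ moves a contraction by at most $6\gamma$, and compression by $e_r$ increases neither the operator norm nor the essential norm. So the pair $(M^{(r)},N^{(r)})$ satisfies conditions 1 and 2.

Let $(\widetilde M,\widetilde N)$ be one of these finitely many pairs for which $c(M^{(r)},N^{(r)})$ is largest, taking $e=0$ if $I$ is empty. To prove condition 3 we may assume that $c(\widetilde M,\widetilde N)<\lambda<\infty$. For $r\in I$ choose a unitary $w_r$ in $\pi(e_r)\QH\pi(e_r)$ such that
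\begin{equation}
w_r\pi(M^{(r)})w_r^*\subseteq\pi(N^{(r)}),\qquad\|w_r-\pi(e_r)\|\leq\lambda .
\end{equation}

Lemma \ref{findim}, applied to $\pi(D)$ and $\pi(N)$, gives a unitary $v\in\QH$ with $\|v-1\|\leq32\gamma$ such that the algebra $B=v^*\pi(N)v$ contains $\pi(D)$. For $r\in I$ the unitary $a_r=v^*\pi(s_r)$ conjugates $\pi(s_r^*Ns_r)$ onto $B$, and $\|a_r-1\|\leq35\gamma$. The projections $a_r\pi(e_r)a_r^*$ and $\pi(e_r)$ both lie in $B$ and are within $70\gamma<1$ of each other. By (F2) there is a unitary $b_r\in B$ with $\|b_r-1\|\leq99\gamma$ which conjugates the first to the second. Then $b_ra_r$ commutes with $\pi(e_r)$ and conjugates $\pi(N^{(r)})$ onto $\pi(e_r)B\pi(e_r)$. It follows that $t_r=b_ra_rw_r$ is a unitary in $\pi(e_r)\QH\pi(e_r)$ with
\begin{equation}\label{tr}
t_r\pi(e_rMe_r)t_r^*\subseteq B,\qquad\|t_r-\pi(e_r)\|\leq\lambda+134\gamma .
\end{equation}
For $r\notin I$ we have $e_rMe_r=\mathbb Ce_r$, so \eqref{tr} holds with $t_r=\pi(e_r)$.

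As in \eqref{amplify}, the element
\begin{equation}
t=\sum_r\sum_{i=1}^{n_r}\pi(e^{(r)}_{i1})\,t_r\,\pi(e^{(r)}_{1i})
\end{equation}
is a unitary commuting with $\pi(D)$, and $\|t-1\|=\max_r\|t_r-\pi(e_r)\|\leq\lambda+134\gamma$. Since $\pi(D)\subseteq B$, equations \eqref{generate} and \eqref{tr} give $t\pi(M)t^*\subseteq B$. Hence $vt$ conjugates $\pi(M)$ into $\pi(N)$, and $\|vt-1\|\leq\lambda+166\gamma$. Letting $\lambda$ decrease to $c(\widetilde M,\widetilde N)$ proves condition 3.
\end{proof}

A single application of Lemma \ref{reduce} gives the one-sided theorem.

\begin{thm}\label{onesided}
Let $M,N\subseteq\BH$ be von Neumann algebras with $g_\ess(M,N)<\gamma$.
\begin{enumerate}
\item If $M$ is injective and $\gamma\leq10^{-3}$, then there is a unitary $u\in\BH$ with $uMu^*\subseteq N+\KH$ and $\|u-1\|\leq1400\gamma$.
\item If $N$ is injective and $4(\kappa+1)\gamma\leq10^{-3}$, then there is a unitary $u\in\BH$ with $uMu^*\subseteq N+\KH$ and $\|u-1\|\leq5600(\kappa+1)\gamma$.
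\end{enumerate}
\end{thm}

\begin{proof}
In the first case the corner $\widetilde M$ from Lemma \ref{reduce} is injective, and $g(\widetilde M,\widetilde N)<8\gamma<1/100$. Theorem \ref{normnear} gives $c(\widetilde M,\widetilde N)\leq1200\gamma$, so $c(M,N)\leq1366\gamma<1400\gamma<2$. Now use (F4).

In the second case, let $T\in(N')_1$. Approximating $x\in M_1$ by contractions in $N$ shows that $\|[T,x]\|_\ess\leq2g_\ess(M,N)$. By Theorem \ref{distance}, $\dist(\pi(T),\pi(M'))\leq2(\kappa+1)g_\ess(M,N)$. Scaling an approximant into the unit ball at most doubles the error, so
\begin{equation}
g_\ess(N',M')\leq4(\kappa+1)g_\ess(M,N)<4(\kappa+1)\gamma .
\end{equation}
As $N'$ is injective, the first case provides a unitary $v$ with $\pi(vN'v^*)\subseteq\pi(M')$ and $\|v-1\|\leq5600(\kappa+1)\gamma$. Taking relative commutants in $\QH$ and using \eqref{JPP} yields $\pi(M)\subseteq\pi(vNv^*)$. Set $u=v^*$.
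\end{proof}

For general algebras a near inclusion in one direction is not enough, by \cite{OAINear}. We therefore apply Lemma \ref{reduce} twice, exchanging the two algebras in between.

\begin{thm}\label{main}
For each $\epsilon>0$ there is $\delta>0$ with the following property. If $M$ and $N$ are von Neumann algebras on any Hilbert space $\Hs$ and $d_\ess(M,N)<\delta$, then there is a unitary $u\in\BH$ such that
\begin{equation}
u(M+\KH)u^*=N+\KH,\qquad\|u-1\|<\epsilon .
\end{equation}
For $\epsilon\leq1/4$ one may take $\delta=\min\{\delta_0(\epsilon/2)/50,\ \epsilon/3000\}$, with $\delta_0$ as in Theorem \ref{normKK}.
\end{thm}

\begin{proof}
Assume that $\epsilon\leq1/4$ and take $\delta$ as stated, so that $7\delta\leq1/200$. Lemma \ref{reduce}, with $\gamma=\delta$, gives von Neumann algebras $\widetilde M$ and $\widetilde N$ such that
\begin{equation}\label{first}
g(\widetilde M,\widetilde N)\leq7\delta,\qquad g_\ess(\widetilde N,\widetilde M)<7\delta,\qquad c(M,N)\leq c(\widetilde M,\widetilde N)+166\delta .
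\end{equation}
Now apply Lemma \ref{reduce} to the ordered pair $(\widetilde N,\widetilde M)$, with $\gamma=7\delta$. We obtain von Neumann algebras $\widehat N$ and $\widehat M$ on a common Hilbert space such that
\begin{equation}
g(\widehat N,\widehat M)\leq49\delta,\qquad g(\widehat M,\widehat N)\leq7\delta+42\delta,\qquad c(\widetilde N,\widetilde M)\leq c(\widehat N,\widehat M)+1162\delta .
\end{equation}
Both near inclusions now hold in operator norm: $d(\widehat M,\widehat N)\leq49\delta<\delta_0(\epsilon/2)$. Theorem \ref{normKK} gives $c(\widehat N,\widehat M)<\epsilon/2$. Hence there is a unitary $w$, in the Calkin algebra of the space on which $\widetilde M$ acts, with
\begin{equation}
w\pi(\widetilde N)w^*\subseteq\pi(\widetilde M),\qquad\|w-1\|<\epsilon/2+1162\delta<1/4 .
\end{equation}
Since $g(\pi(\widetilde M),w\pi(\widetilde N)w^*)\leq7\delta+2\|w-1\|<1$, this inclusion is an equality by (F3). So $w^*$ conjugates $\pi(\widetilde M)$ onto $\pi(\widetilde N)$, and \eqref{first} yields
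\begin{equation}
c(M,N)<\epsilon/2+1328\delta<\epsilon .
\end{equation}
By (F4) there is a unitary $u\in\BH$ with $\|u-1\|<\epsilon$ and $\pi(uMu^*)\subseteq\pi(N)$. Finally $g(\pi(N),\pi(uMu^*))\leq\delta+2\epsilon<1$, so $\pi(uMu^*)=\pi(N)$ by (F3).
\end{proof}

A finite rank change is invisible in the Calkin algebra, so $M$ and $N$ themselves need not be isomorphic; consider $\ell^\infty$ and $M_2(\mathbb C)\oplus\ell^\infty$ on $\ell^2$. This does not happen in the absence of minimal projections, and in particular for algebras of type II or III.

\begin{cor}\label{diffuse}
In Theorem \ref{main}, suppose that neither $M$ nor $N$ has a minimal projection. Then there is a unitary $v\in\BH$ with $vMv^*=N$ and $\|v-1\|_\ess<\epsilon$.
\end{cor}

\begin{proof}
Neither algebra contains a non-zero compact operator, since it would then contain a finite rank projection and hence a minimal one. The unitary $u$ of Theorem \ref{main} therefore determines a $*$-isomorphism $\theta:M\to N$, necessarily normal, with $\theta(x)-uxu^*$ compact for every $x\in M$. The operator $\left(\begin{smallmatrix}0&0\\u&0\end{smallmatrix}\right)$ commutes modulo the compact operators with the von Neumann algebra $\{x\oplus\theta(x):x\in M\}$ on $\Hs\oplus\Hs$. By \eqref{JPP} there is $t\in u+\KH$ with
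\begin{equation}
tx=\theta(x)t,\qquad x\in M .
\end{equation}
The operator $t$ is Fredholm. Its kernel is a finite dimensional invariant subspace for $M$; if it were non-zero, $M$ would have a finite dimensional direct summand. Thus $\ker t=0$, and the same argument for $N$ gives $\ker t^*=0$. So $t$ is invertible, and $v=t|t|^{-1}$ is a unitary implementing $\theta$. As $\pi(|t|)=1$, we have $\pi(v)=\pi(u)$.
\end{proof}

\end{document}
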